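\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Spanning embeddings of degenerate graphs with sublinear bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ottcher, Taraz and W\"urfl extended the Bandwidth Theorem to arrangeable graphs of maximum degree at most $\sqrt n/\log n$. They asked whether arrangeability can be weakened to degeneracy, and whether the degree bound can be raised to $o(n/\log n)$. We show that both can be done at once: every large $n$-vertex graph with minimum degree at least $(\frac{r-1}{r}+\gamma)n$ contains every $r$-colourable $d$-degenerate $n$-vertex graph with bandwidth at most $\beta n$ and maximum degree at most $cn/\log n$, where $\beta,c>0$ depend only on $r$, $d$ and $\gamma$.

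For any larger maximum degree $\Delta$ it suffices to leave $ne^{-cn/\Delta}$ vertices uncovered. Both bounds are optimal up to the value of $c$. We also show that degenerate graphs $H$ of sublinear bandwidth have Ramsey number at most $(2\chi(H)+4)|H|$.
\end{abstract}

\section{Introduction}

Which minimum degree forces a graph $G$ to contain a given spanning subgraph $H$? For Hamilton cycles and clique factors the answers are classical theorems of Dirac and of Hajnal and Szemer\'edi. The Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97} made many further graphs of bounded degree accessible, and this development led to the following general result, conjectured by Bollob\'as and Koml\'os. The \emph{bandwidth} of $H$ is the least $b$ for which $V(H)$ can be ordered so that the ends of each edge are at most $b$ positions apart.

\begin{thm}[B\"ottcher, Schacht, Taraz~\cite{BST}]\label{thm:BST}
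Given $r,\Delta\in\N$ and $\gamma>0$, there is $\beta>0$ such that, for large $n$, each $n$-vertex graph $G$ with $\delta(G)\ge(\frac{r-1}r+\gamma)n$ contains all $r$-colourable $n$-vertex graphs with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

Much less is known when the degrees of $H$ grow with $n$. For trees, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} showed that $\delta(G)\ge(\frac12+\gamma)n$ suffices up to maximum degree $cn/\log n$, and that this order is best possible. For other graphs, two notions of sparseness have been considered. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. It is \emph{$a$-arrangeable}~\cite{CS} if they can be ordered so that, for each $x$, the later neighbours of $x$ have in total at most $a$ neighbours that are not later than $x$. Every $a$-arrangeable graph is $a$-degenerate. The converse fails: subdividing each edge of $K_h$ once gives a $2$-degenerate graph whose arrangeability tends to infinity with $h$.

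\begin{thm}[B\"ottcher, Taraz, W\"urfl~\cite{BTW}]\label{thm:BTW}
Theorem~\ref{thm:BST} remains true, with $\beta=\beta(r,a,\gamma)$, if the constant bound on the maximum degree is replaced by $a$-arrangeability and maximum degree at most $\sqrt n/\log n$.
\end{thm}

Two problems are raised in~\cite{BTW}: to improve the degree bound to $o(n/\log n)$, and to prove an analogue for degenerate graphs. Each meets an obstacle. The Blow-up Lemma for arrangeable graphs~\cite{BKTW}, on which Theorem~\ref{thm:BTW} rests, is false for maximum degree of order $\sqrt n$. And a result for degenerate graphs has to overcome the difficulties of the Burr--Erd\H os conjecture, which Lee~\cite{Lee17} has since proved. The closest result on the second problem that we know of is also due to Lee~\cite{Lee15}. He showed that the same minimum degree forces all $r$-colourable $d$-degenerate graphs that have at most $(1-\eps)n$ vertices and bandwidth at most $n^{1-\eps}$.

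Our main result solves both problems and covers all values of the maximum degree. Logarithms are natural, and $|H|$ is the number of vertices of $H$.

\begin{thm}[The bandwidth theorem for degenerate graphs]\label{thm:main}
For all $r,d\in\N$ and $\gamma>0$ there are $\beta,c>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with $\delta(G)\ge(\frac{r-1}r+\gamma)n$, and let $H$ be an $r$-colourable $d$-degenerate graph with bandwidth at most $\beta n$. Then $G$ contains $H$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $|H|=n$ and $\Delta(H)\le cn/\log n$.
\item $|H|\le n-\lfloor ne^{-cn/\Delta}\rfloor$ and $\Delta(H)\le\Delta$, for some $\Delta\ge1$.
\end{enumerate}
\end{thm}

Part~(a) strengthens Theorem~\ref{thm:BTW}. Since $\Delta(H)\le2\beta n$ holds automatically, part~(b) extends Lee's theorem to bandwidth $\beta n$, for $\beta$ small in terms of $\eps$. Both parts are best possible up to the value of $c$, even for forests of stars (Proposition~\ref{prop:opt}). The key new tool is a spanning Blow-up Lemma for degenerate graphs (Theorem~\ref{thm:blowup}).

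\paragraph{Applications.}
Applying Theorem~\ref{thm:main}(a) to disjoint copies of a graph $F$, together with isolated vertices, gives a version of the Alon--Yuster theorem~\cite{AY} for tiles of linear size. For arrangeable $F$ with $\Delta(F)\le\sqrt n/\log n$ this was proved in~\cite{BKTW}.

\begin{cor}
Let $\beta$, $c$ and $G$ be as in Theorem~\ref{thm:main}. If $F$ is $r$-colourable and $d$-degenerate, $|F|\le\beta n$ and $\Delta(F)\le cn/\log n$, then $G$ contains $\lfloor n/|F|\rfloor$ vertex-disjoint copies of $F$.
\end{cor}

The second application concerns the two-colour Ramsey number $R(H)$. For $n$-vertex graphs of sublinear bandwidth, the bound $R(H)\le(2\chi(H)+4)n$ was proved by Allen, Brightwell and Skokan~\cite{ABS} when $\Delta(H)$ is bounded, and in~\cite{BTW} when $H$ is arrangeable and $\Delta(H)\le\sqrt n/\log n$. Lee~\cite{Lee15} obtained $(2\chi(H)+5)n$ for degenerate graphs of bandwidth at most $n^{1-\eps}$. The next theorem contains all three results.

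\begin{thm}\label{thm:ramsey}
For every $d$ there are $\beta>0$ and $n_0$ such that every $d$-degenerate graph $H$ on $n\ge n_0$ vertices with bandwidth at most $\beta n$ satisfies $R(H)\le(2\chi(H)+4)n$.
\end{thm}

\paragraph{Organisation.}
Section~\ref{sec:outline} sketches the argument. Section~\ref{sec:lemmas} quotes partitioning lemmas for $G$ and $H$, and Section~\ref{sec:blowup} proves the Blow-up Lemma. Theorems~\ref{thm:main} and~\ref{thm:ramsey} are deduced in Sections~\ref{sec:main} and~\ref{sec:ramsey}. Section~\ref{sec:concl} discusses optimality and open questions.

\section{Outline}\label{sec:outline}

As in~\cite{BST,BTW}, we take a regular partition of $G$ and a matching partition of $H$, and then apply a Blow-up Lemma. The new work lies in this last step, where we use the bandwidth a second time: it splits $H$ into small blocks, each of which has edges to only a few others.

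We embed most of $H$ by a random greedy algorithm and finish with Hall's theorem, as in~\cite{KSS97,RR}. From~\cite{BKTW} we take the ideas of keeping a reserve of host vertices for critical steps and of controlling candidate sets through weighted codegrees. Three difficulties remain.

First, the earlier neighbours of a vertex $x$ may be sent to vertices with very few common neighbours. We prevent this by dependent random choice, which was applied to degenerate graphs in~\cite{KS,FS} and along a bandwidth ordering in~\cite{Lee15}. Each block receives auxiliary vertices, called pivots, which are placed first. The pivots of $x$ always land in the candidate set of $x$, and this makes small candidate sets unlikely. (Chen and Lin~\cite{CL} use a similar count for a random clique.) To propagate the estimate along the degeneracy order we follow Lee~\cite{Lee17}: we compare the algorithm with a uniformly random map and close a moment recursion by Cauchy--Schwarz.

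Second, a few vertices can determine the candidate sets of a whole block, so a block may behave badly with constant probability. However, distant blocks depend on disjoint sets of vertices. Averaging over blocks shows that the family of all candidate sets in a cluster is quasirandom.

Third, each vertex $v$ of $G$ must be a possible image for many of the vertices left to the end. The quasirandomness just described holds for all large sets simultaneously, and in particular for every neighbourhood $N(v)$. So only a martingale estimate with increments at most $\Delta$ has to be made separately for each $v$. It fails with probability $e^{-\Omega(n/\Delta)}$, which explains the bounds in Theorem~\ref{thm:main}.

\section{Lemmas for $G$ and $H$}\label{sec:lemmas}

The \emph{density} of a pair $(A,B)$ of disjoint vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$(\eps,\delta)$-regular} if its density is at least $\delta$ and differs by at most $\eps$ from that of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. It is \emph{$(\eps,\delta)$-super-regular} if, in addition, every vertex of either side is adjacent to at least a $\delta$-fraction of the other side. A family $(V_i)$ indexed by the vertices of a graph $R$ is \emph{(super-)regular on $R$} if $(V_i,V_j)$ is (super-)regular for all $ij\in E(R)$.

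We use the following immediate consequence of the definition. If $(A,B)$ is $(\eps,\delta)$-regular with density $\alpha$, and $B'\subseteq B$ has size at least $\eps|B|$, then at most $\eps|A|$ vertices of $A$ have fewer than $(\alpha-\eps)|B'|$ neighbours in $B'$, and at most $\eps|A|$ have more than $(\alpha+\eps)|B'|$.

Let $B_k^r$ be the graph on $[k]\times[r]$ in which $(i,j)$ and $(i',j')$ are adjacent when $|i-i'|\le1$ and $j\ne j'$. Let $K_k^r\subseteq B_k^r$ consist of the edges with $i=i'$. A partition $(m_{i,j})_{i\in[k],j\in[r]}$ of the integer $n$ is \emph{$r$-equitable} if $|m_{i,j}-m_{i,j'}|\le1$ for all $i,j,j'$.

The first lemma is~\cite[Lemma~6]{BST}, in the form given in~\cite[Lemma~7]{BTW}.

\begin{lem}[Lemma for $G$]\label{lem:G}
For $r\in\N$ and $\gamma>0$ there are $\delta,\eps_0>0$ such that each $0<\eps\le\eps_0$ admits $k_0$ and $\xi_0>0$ with the following property. For each graph $G$ on $n\ge k_0$ vertices with $\delta(G)\ge(\frac{r-1}r+\gamma)n$ there are $k\le k_0$, a graph $\widetilde R\supseteq B_k^r$ on $[k]\times[r]$ with $\delta(\widetilde R)\ge(\frac{r-1}r+\frac\gamma2)kr$, and an $r$-equitable partition of $n$ into integers $m_{i,j}=(1\pm\eps)\frac n{kr}$, such that the following holds. Whenever integers $n_{i,j}=m_{i,j}\pm\xi_0n$ sum to $n$, there is a partition of $V(G)$ into sets $V_{i,j}$ of sizes $n_{i,j}$ that is $(\eps,\delta)$-regular on $\widetilde R$ and $(\eps,\delta)$-super-regular on $K_k^r$.
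\end{lem}

The second is a special case of~\cite[Lemma~8]{BTW}. It makes no assumption on the degrees of $H$.

\begin{lem}[Lemma for $H$]\label{lem:H}
Let $r,k\in\N$, $\xi>0$ and $0<\beta\le\xi^2/(1200r)$. Let $R\supseteq B_k^r$ be a graph on $[k]\times[r]$ in which, for each $i$, the vertices $(i,1),\dots,(i,r)$ have a common neighbour. Let $(m_{i,j})$ be an $r$-equitable partition of $n$ with all $m_{i,j}\ge12\beta n$. Then every $r$-colourable $n$-vertex graph $H$ with bandwidth at most $\beta n$ has a homomorphism $f\colon H\to R$ and a set $X\subseteq V(H)$ such that
\begin{enumerate}[label=(\roman*)]
\item $|f^{-1}(i,j)|=m_{i,j}\pm\xi n$ and $|X\cap f^{-1}(i,j)|\le\xi n$ for all $i,j$, and
\item every edge of $H$ not contained in $X$ is mapped to an edge of $K_k^r$.
\end{enumerate}
\end{lem}

\section{A Blow-up Lemma for degenerate graphs}\label{sec:blowup}

Our Blow-up Lemma needs only the following consequence of small bandwidth.

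\begin{defi}[block partition]
Given a partition of $V(H)$ into \emph{blocks}, call two blocks \emph{close} if they are equal or are joined by an edge. The partition is a \emph{$(g,b)$-block partition} if each block has at most $b$ vertices and is close to at most $g$ blocks.
\end{defi}

A graph with bandwidth at most $b$, where $b\ge1$, has a $(3,b)$-block partition into intervals. A graph with a $(g,b)$-block partition has maximum degree at most $gb$.

\begin{thm}[Degenerate Blow-up Lemma]\label{thm:blowup}
For all $d,g,\kappa\in\N$ and $0<\delta\le1$ there is $\eps>0$ such that for every $s$ there are $\beta,c>0$ and $n_0$ for which the following holds whenever $n\ge n_0$ and $\Delta\ge1$. Suppose that
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $R^*\subseteq R$ are graphs on $[s]$ with $\Delta(R)\le g$;
\item\label{B2} $G$ is an $n$-vertex graph with a partition $(V_i)_{i\in[s]}$ that is $(\eps,\delta)$-regular on $R$ and $(\eps,\delta)$-super-regular on $R^*$, and $|V_i|\le\kappa|V_j|$ for all $i,j$;
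\item\label{B3} $H$ is $d$-degenerate, has a $(g,\beta n)$-block partition, and satisfies $\Delta(H)\le\Delta$;
\item\label{B4} $f\colon H\to R$ is a homomorphism whose classes $W_i=f^{-1}(i)$ satisfy $|W_i|\le|V_i|-\lfloor|V_i|e^{-cn/\Delta}\rfloor$;
\item\label{B5} for each $i$, at most $|V_i|/4$ vertices of $W_i$ lie on an edge that $f$ does not map to an edge of $R^*$.
\end{enumerate}
Then there is an embedding of $H$ into $G$ that maps each $W_i$ into $V_i$.
\end{thm}

We need one standard martingale estimate.

\begin{lem}\label{lem:mart}
Let $\xi_1,\dots,\xi_N$ be $[0,1]$-valued random variables adapted to a filtration $(\mathcal F_j)$, and let $p_j=\E[\xi_j\mid\mathcal F_{j-1}]$. For $u>0$, each of the events $\sum\xi_j\ge2\sum p_j+u$ and $\sum\xi_j\le\frac12\sum p_j-u$ has probability at most $e^{-u}$.
\end{lem}

\begin{proof}
On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. So the partial products of $e^{\xi_j-2p_j}$, and those of $e^{p_j/2-\xi_j}$, form supermartingales. Apply Markov's inequality.
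\end{proof}

The rest of this section proves Theorem~\ref{thm:blowup}.

\paragraph{Constants.}
Set
\begin{gather*}
D=4d\kappa(g+1),\quad t=4D,\quad \ell=D+g^2t,\quad \theta=\frac1{2gD},\quad \lambda=\frac1{16\kappa gD},\quad \sigma=\frac{\delta^\ell}2,\\
L=\frac4\lambda\Big(\frac2\delta\Big)^\ell,\qquad K_0=L^{\ell+t},\qquad K=6\kappa K_0\Big(2\kappa+\frac g\theta\Big)^2,\\
\mu=\frac{\lambda^2}{2^{11}gDK},\qquad \rho=\frac{\lambda\sigma\delta}4,\qquad \nu=\frac\mu2\Big(\frac\rho4\Big)^D,\qquad \eta=\frac{\theta\nu}{g\kappa}.
\end{gather*}
Choose $\eps$ sufficiently small in terms of these constants. Given $s$, put $c=\nu/(2\kappa s)$. Then choose $\beta$ sufficiently small in terms of everything so far, and finally $n_0$ sufficiently large.

Let $m=\min_i|V_i|$, so that $m\le|V_i|\le\kappa m$ and $n\le\kappa sm$. Replacing $\Delta$ by $\min\{\Delta,g\beta n\}$ preserves the hypotheses. We may therefore assume
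\begin{equation}\label{eq:slack}
e^{-cn/\Delta}\le e^{-c/(g\beta)}\le\min\Big\{\lambda,\frac1{100sD}\Big\}.
\end{equation}

\paragraph{Preparing $H$.}
Add isolated vertices, each forming its own block, until $|W_i|=|V_i|$ for all $i$. By~\ref{B4} we can fix a set $O_i\subseteq W_i$ of $\lfloor|V_i|e^{-cn/\Delta}\rfloor$ isolated vertices.

Next we choose sets $Y_i$ with $O_i\subseteq Y_i\subseteq W_i$ and $|Y_i|=\lceil3\lambda|V_i|\rceil$, such that $Y=\bigcup Y_i$ is independent, its vertices have degree at most $D$, and all edges meeting $Y$ are mapped to edges of $R^*$. This can be done for $i=1,\dots,s$ in turn. Indeed, the edges meeting $W_i$ lie within $g+1$ classes, so there are at most $d(g+1)\kappa m$ of them, and at most $m/4$ vertices of $W_i$ have degree above $D$. Condition~\ref{B5} excludes at most $|V_i|/4$ further vertices, and the sets $Y_j$ already chosen have at most $gD\cdot4\lambda\kappa m=m/4$ neighbours in $W_i$. At least $|V_i|/4$ vertices remain, and they include $O_i$.

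Fix subsets $Y_i'\subseteq Y_i$ of size $\lceil\mu m\rceil$, and let $Z$ be the set of vertices with a neighbour in $\bigcup Y_i'$. Then $Z\cap Y=\emptyset$ and $|Z\cap W_i|\le gD\lceil\mu m\rceil$.

Order $V(H)$ by taking a $d$-degenerate ordering of $H-Y$, followed by $Y$. Let $P_x$ be the set of earlier neighbours of $x$. Then $|P_x|\le D$ and $P_x\cap Y=\emptyset$. Working backwards through the order, define weights
\begin{equation}\label{eq:defa}
a(y)=1+\theta\sum_{x:\,y\in P_x}a(x),
\end{equation}
and write $a(S)=\sum_{y\in S}a(y)$. Summing~\eqref{eq:defa} over $W_i$ gives
\[
a(W_i)\le\kappa m+\theta D\sum_{j\in N_R(i)}a(W_j)\le\kappa m+\tfrac12\max_ja(W_j).
\]
The same computation applies to blocks. Hence, for every $i$ and every block $B$,
\begin{equation}\label{eq:weights}
m\le a(W_i)\le2\kappa m\qquad\text{and}\qquad a(B)\le2\beta n.
\end{equation}

\paragraph{Pivots and reserves.}
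A \emph{cell} is a pair $(B,i)$, where $B$ is a block and $i\in[s]$. The cell of a vertex $x\in B\cap W_i$ is $(B,i)$. Cells $(B,i)$ and $(B',i')$ are \emph{adjacent} if $B$ and $B'$ are close and $ii'\in E(R)$. Thus each cell is adjacent to at most $g^2$ cells, and neighbours in $H$ have adjacent cells.

For each cell $(B,i)$ create $t$ new objects, its \emph{pivots}, and extend $f$ by giving them the value $i$. Two pivots are adjacent if their cells are. For $x\in V(H)$, let $T_x$ be the set of pivots of the cell of $x$. Let $P_x^+$ consist of $P_x$ and the pivots of all cells adjacent to the cell of $x$. Then $|P_x^+|\le\ell$ and $T_x\cap P_x^+=\emptyset$.

For $Q\subseteq V(G)$ let $\Gamma_i(Q)$ be the set of vertices of $V_i$ adjacent to all of $Q$. A \emph{test set} in $V_i$ is a set $\Gamma_i(Q)$ of size at least $\sqrt n$, where $|Q|\le\ell+1$. There are at most $s(n+1)^{\ell+1}$ test sets. Selecting vertices independently with probability $\lambda$ and applying Chernoff's inequality, we find \emph{reserves} $U_i\subseteq V_i$ with
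\begin{equation}\label{eq:reserve}
|U_i|\le2\lambda|V_i|\qquad\text{and}\qquad|C\cap U_i|\ge\tfrac\lambda2|C|\quad\text{for every test set }C\subseteq V_i.
\end{equation}

\paragraph{The algorithm.}
We construct a random map $\psi$, starting with the pivots. Their images need not be distinct, and they remain available as images for $H$.

The candidate set of an unplaced pivot $z$ is the common neighbourhood in $V_{f(z)}$ of the images of its placed neighbours. We maintain that this set has size at least $(\delta/2)^j|V_{f(z)}|$, where $j\le\ell$ is the number of those neighbours. The pivots are placed one at a time. Each $z$ is sent to a uniformly random vertex among those of its candidates that preserve this invariant. By regularity, the number of choices is at least
\[
\big((\delta/2)^\ell-\ell\eps\big)|V_{f(z)}|\ge|V_{f(z)}|/L.
\]
Adjacent pivots receive adjacent images. Put $w_z=1$ for every pivot $z$.

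We then go through $V(H)$ in order. A vertex of $G$ is \emph{free} if it is not yet the image of a vertex of $H$. On reaching $x\in W_i$, put
\[
C_x=\Gamma_i\big(\psi(P_x^+)\big),\qquad w_x=\frac{|V_i|}{|C_x|},\qquad\Lambda_x=\prod_{y\in P_x}w_y,
\]
and use the first of the following rules that applies.
\begin{enumerate}[label=\emph{Rule \arabic*.},start=0,leftmargin=4.5em]
\item If $x\in O_i$, or if $x\in Y$ and $|C_x|\ge\sigma|V_i|$, then postpone $x$.
\item If $x\notin Y\cup Z$ and $C_x\setminus U_i$ has at least $\sigma\lambda|V_i|$ free vertices, choose $\psi(x)$ uniformly among them.
\item If $C_x\cap U_i$ has at least $\lambda|C_x|/4$ free vertices, choose $\psi(x)$ uniformly among them.
\item Choose $\psi(x)$ uniformly from $C_x$.
\end{enumerate}
Rule~3 may destroy injectivity. It is there only to keep the process running, and we shall see that it is unlikely to be used.

Every element of $P_x^+$ is either a pivot adjacent to all of $T_x$, or a vertex $y\in P_x$. In the second case $T_x\subseteq P_y^+$ and $\psi(y)\in C_y$. In both cases its image is adjacent to all of $\psi(T_x)$. Therefore
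\begin{equation}\label{eq:guard}
\psi(T_x)\subseteq C_x.
\end{equation}
In particular $C_x\ne\emptyset$, so the algorithm is well defined and $1\le w_x<\infty$. It maps edges between placed vertices to edges.

\paragraph{Analysis.}
We first compare $\psi$ with a uniformly random map.

\begin{claim}\label{cl:compare}
Let $S$ be a set of pivots and vertices of $H-Y$. Let $\varphi(y)\in V_{f(y)}$, for $y\in S$, be independent and uniform. Then every non-negative function $\Theta$ satisfies
\[
\E\Big[\Theta(\psi|_S)\prod_{y\in S}w_y^{-1}\Big]\le L^{|S|}\,\E\,\Theta(\varphi).
\]
\end{claim}

\begin{proof}
The number $w_y$ is determined before $y$ is placed. Given the history up to that time, each vertex is chosen as $\psi(y)$ with probability at most $Lw_y/|V_{f(y)}|$, whichever rule applies. Fix vertices $v_y\in V_{f(y)}$. Conditioning successively on the histories before the elements of $S$, from last to first, gives
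\[
\E\prod_{y\in S}\frac{\one[\psi(y)=v_y]}{w_y}\le\prod_{y\in S}\frac L{|V_{f(y)}|}.
\]
Multiply by $\Theta((v_y)_{y\in S})$ and sum over all choices of the $v_y$.
\end{proof}

The next claim says that the candidate sets are rarely small and are well distributed.

\begin{claim}\label{cl:typical}
With probability at least $0.97$ the following hold for every $i\in[s]$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\sum_{x\in W_i}a(x)w_x^D\le Km$ and $\sum_{x\in W_i}a(x)\Lambda_x\le Km$.
\item\label{E2} For every $F\subseteq V_i$ with $|F|\ge\eta|V_i|$, the vertices $x\in W_i$ with $|C_x\cap F|<\sigma|F|$ have total weight at most $\eta m$.
\end{enumerate}
\end{claim}

\begin{proof}
Call $x,x'\in V(H)$ \emph{far} if no block is close to both of their blocks. In this case $P_x^+\cup T_x$ and $P_{x'}^+\cup T_{x'}$ are disjoint. Fix $i$ and let $\pi(x)=a(x)/a(W_i)$ for $x\in W_i$. By~\eqref{eq:weights}, two independent samples from $\pi$ fail to be far with probability at most $g^2\cdot2\beta n/m\le2g^2\kappa s\beta$.

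Let $q=\lceil\log_2(200s)\rceil$ and $\zeta\ge\eps$. Suppose that random variables $X_{x,x'}\in[0,100s]$, for $x,x'\in W_i$, satisfy $\E\prod_{j=1}^qX_{x_j,x_j'}\le\zeta^q$ whenever $x_1,x_1',\dots,x_q,x_q'$ are pairwise far. Expanding the $q$th power and using that $\beta$ is small, we get
\[
\E\Big(\sum_{x,x'}\pi(x)\pi(x')X_{x,x'}\Big)^q\le\zeta^q+\binom{2q}2\,2g^2\kappa s\beta\,(100s)^q\le2\zeta^q.
\]
So Markov's inequality gives
\begin{equation}\label{eq:lln}
\PP\Big(\sum_{x,x'}\pi(x)\pi(x')X_{x,x'}>2\zeta\Big)\le\frac1{100s}.
\end{equation}
We use this twice.

\smallskip\noindent\emph{Proof of~\ref{E1}.}
For $x\in W_i$ and a map $\varphi$ on $P_x^+\cup T_x$, write $C=\Gamma_i(\varphi(P_x^+))$. Define $\Theta_x(\varphi)=(|V_i|/|C|)^t$ if $\varphi(T_x)\subseteq C$, and $\Theta_x(\varphi)=0$ otherwise. For uniform $\varphi$, the event $\varphi(T_x)\subseteq C$ has probability $(|C|/|V_i|)^t$ given $C$, so $\E\,\Theta_x(\varphi)\le1$. On the other hand, $\Theta_x(\psi)=w_x^t$ by~\eqref{eq:guard}. For pairwise far $x_1,\dots,x_h\in W_i$, Claim~\ref{cl:compare} with $\Theta=\prod_j\Theta_{x_j}$ therefore yields
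\begin{equation}\label{eq:moment}
\E\prod_{j=1}^h\frac{w_{x_j}^t}{\Lambda_{x_j}}\le K_0^h.
\end{equation}

Put $\Phi_x=w_x^{2D}/\Lambda_x$. Both $\Phi_x$ and $\Phi_x^2$ are at most $w_x^t/\Lambda_x$. So~\eqref{eq:lln} applies with $X_{x,x'}=\min\{\Phi_x,100s\}$ and $\zeta=K_0$. Also~\eqref{eq:moment} with $h=1$ gives $\E\big[\Phi_x\one[\Phi_x>100s]\big]\le K_0/(100s)$. By Markov's inequality, the terms with $\Phi_x>100s$ contribute more than $K_0$ to $\sum\pi(x)\Phi_x$ with probability at most $1/(100s)$. Thus, with probability at least $0.98$, for all $i$ we have $\sum_{x\in W_i}\pi(x)\Phi_x\le3K_0$, and hence
\begin{equation}\label{eq:Phi}
\sum_{x\in W_i}a(x)\Phi_x\le6\kappa K_0m.
\end{equation}

Assume~\eqref{eq:Phi}, and let $M=\max_i\sum_{x\in W_i}a(x)w_x^D$. Then $M\ge m$. We have $\Lambda_x\le1+\sum_{y\in P_x}w_y^D$, so~\eqref{eq:defa} and~\eqref{eq:weights} give, for every $i$,
\[
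\sum_{x\in W_i}a(x)\Lambda_x\le2\kappa m+\frac1\theta\sum_{j\in N_R(i)}\sum_{y\in W_j}a(y)w_y^D\le\Big(2\kappa+\frac g\theta\Big)M.
\]
Since $w_x^D=(\Phi_x\Lambda_x)^{1/2}$, Cauchy--Schwarz gives $M^2\le6\kappa K_0m\,(2\kappa+g/\theta)M$. Both bounds in~\ref{E1} follow.

\smallskip\noindent\emph{Proof of~\ref{E2}.}
For functions on $V_i$ use the inner product $\langle h,h'\rangle=|V_i|^{-1}\sum_vh(v)h'(v)$. For $x\in W_i$, let $\alpha_x$ be the product over $y\in P_x^+$ of the densities of the pairs $(V_{f(y)},V_i)$. Then $\alpha_x\ge\delta^\ell=2\sigma$. Put $h_x=\one_{C_x}-\alpha_x$.

Consider $j\le2\ell$ independent uniform vertices, each from a cluster adjacent to $V_i$ in $R$. Exposing them one at a time and using regularity, we see that with probability at least $1-2j\eps$ the relative size of their common neighbourhood in $V_i$ is within $j\eps$ of the product of the densities. Now let $x,x'\in W_i$ be far. We have
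\[
\langle h_x,h_{x'}\rangle=\frac{|C_x\cap C_{x'}|}{|V_i|}-\alpha_x\frac{|C_{x'}|}{|V_i|}-\alpha_{x'}\frac{|C_x|}{|V_i|}+\alpha_x\alpha_{x'}.
\]
If $P_x^+\cup P_{x'}^+$ were mapped uniformly at random, this would have absolute value at most $4\ell\eps$ with probability at least $1-8\ell\eps$. Its absolute value is always at most $1$, and so would have expectation at most $12\ell\eps$. By Claim~\ref{cl:compare}, we may therefore apply~\eqref{eq:lln} with
\[
X_{x,x'}=\frac{|\langle h_x,h_{x'}\rangle|}{\Lambda_x\Lambda_{x'}}\qquad\text{and}\qquad\zeta=12\ell L^{2\ell}\eps.
\]
With probability at least $0.99$ we get, for all $i$,
\begin{equation}\label{eq:pairs}
\sum_{x,x'\in W_i}a(x)a(x')X_{x,x'}\le8\kappa^2\zeta m^2.
\end{equation}

Assume~\eqref{eq:pairs} and~\ref{E1}. Let $F$ be as in~\ref{E2}, and let $I$ be the set of $x\in W_i$ with $|C_x\cap F|<\sigma|F|$. Put
\[
A=\sum_{x\in I}\frac{a(x)}{\Lambda_x}\qquad\text{and}\qquad h=\sum_{x\in I}\frac{a(x)}{\Lambda_x}h_x.
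\]
Each $x\in I$ satisfies $\langle h_x,\one_F\rangle\le-\sigma|F|/|V_i|$. By Cauchy--Schwarz and~\eqref{eq:pairs},
\[
A^2\sigma^2\eta\le\frac{\langle h,\one_F\rangle^2}{\langle\one_F,\one_F\rangle}\le\langle h,h\rangle\le8\kappa^2\zeta m^2.
\]
A second application of Cauchy--Schwarz gives $a(I)^2\le A\sum_{x\in I}a(x)\Lambda_x\le AKm$. Hence $a(I)^4\le8\kappa^2K^2\zeta m^4/(\sigma^2\eta)$, which is at most $(\eta m)^4$ because $\eps$ is small.
\end{proof}

Next we show that the reserves are not exhausted.

\begin{claim}\label{cl:reserve}
With probability at least $0.96$, properties~\ref{E1} and~\ref{E2} hold, Rule~3 is never used, and for every $i$:
\begin{enumerate}[label=(E\arabic*),start=3]
\item\label{E3} at all times, every test set $C\subseteq V_i$ has at least $\lambda|C|/4$ free vertices in $U_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $J_i$ be the set of vertices of $W_i$ treated by Rule~2 or Rule~3, and fix a test set $C\subseteq V_i$. When Rule~2 is applied to $x\in W_i$, the conditional probability that $\psi(x)\in C$ is at most $4|C\cap U_i|w_x/(\lambda|V_i|)$. Apply Lemma~\ref{lem:mart} with $u=\lambda\sqrt n/8$, which is at most $|C\cap U_i|/4$ by~\eqref{eq:reserve}. A union bound shows that with probability at least $0.99$, for all $i$ and all test sets $C\subseteq V_i$, the number of vertices of $C$ taken by Rule~2 is at most
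\begin{equation}\label{eq:taken}
|C\cap U_i|\Big(\frac8{\lambda m}\sum_{x\in J_i}w_x+\frac14\Big).
\end{equation}
Assume this, as well as~\ref{E1} and~\ref{E2}.

Let $F=V_i\setminus\big(U_i\cup\psi(W_i\setminus Y)\big)$. Then $|F|\ge|Y_i|-|U_i|\ge\lambda|V_i|$. Since $Y$ comes last, all of $F$ is free whenever a vertex outside $Y$ is treated. So each $x\in J_i\setminus(Y\cup Z)$ has $|C_x\cap F|<\sigma\lambda|V_i|\le\sigma|F|$. Each $x\in J_i\cap Y$ has $|C_x|<\sigma|V_i|$. All weights are at least $1$, so~\ref{E2}, applied to $F$ and to $V_i$, gives
\[
|J_i|\le|Z\cap W_i|+2\eta m\le2gD\mu m.
\]
By Cauchy--Schwarz and~\ref{E1}, $\sum_{x\in J_i}w_x\le(|J_i|Km)^{1/2}\le\lambda m/32$. Thus~\eqref{eq:taken} is at most $|C\cap U_i|/2$. By~\eqref{eq:reserve}, at least $\lambda|C|/4$ vertices of $C\cap U_i$ are never taken by Rule~2.

Rule~1 takes no vertex of $U_i$. Moreover, \ref{E1} gives $w_x\le(Km)^{1/D}$ for all $x$, so every $C_x$ is a test set. If $x$ were the first vertex treated by Rule~3, then Rule~2 would have applied to $x$, a contradiction. So Rule~3 is never used, and~\ref{E3} follows.
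\end{proof}

Say that $v\in V_i$ \emph{fits} $y\in Y_i$ if $v$ is adjacent to all of $\psi(N_H(y))$. Every vertex of $C_y$ fits $y$, and every vertex of $V_i$ fits all of $O_i$.

\begin{claim}\label{cl:fit}
With probability at least $0.95$, the conclusions of Claim~\ref{cl:reserve} hold and, for every $i$:
\begin{enumerate}[label=(E\arabic*),start=4]
\item\label{E4} all but at most $|O_i|$ vertices of $V_i$ fit at least $2\nu m$ vertices of $Y_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $v\in V_i$. For $0\le j\le D$, let $I_j$ be the set of $y\in Y_i'$ whose first $\min\{j,\deg y\}$ neighbours, in our order, are all mapped into $N_G(v)$. Thus $I_0=Y_i'$, and $v$ fits every vertex of $I_D$.

Fix $j\in[D]$. For $z\in Z$, let $b_z$ be the number of $y\in I_{j-1}$ whose $j$th neighbour is $z$. This number is determined before $z$ is placed. We have $b_z\le\Delta$, and $b_z\le a(z)/\theta$ by~\eqref{eq:defa}. Let $p_z$ be the probability that $\psi(z)\in N_G(v)$, given the history before $z$. Apply Lemma~\ref{lem:mart} to the variables $b_z\one[\psi(z)\in N_G(v)]/\Delta$. It shows that
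\begin{equation}\label{eq:lucky}
\sum_zb_z\one[\psi(z)\in N_G(v)]\ge\frac12\sum_zb_zp_z-\nu m
\end{equation}
fails with probability at most $e^{-\nu m/\Delta}\le e^{-2cn/\Delta}$.

Call $v$ \emph{lucky} if~\eqref{eq:lucky} holds for every $j\in[D]$. By Markov's inequality and~\eqref{eq:slack}, the probability that more than $|V_i|e^{-cn/\Delta}$ vertices of $V_i$ are unlucky is at most $De^{-cn/\Delta}\le1/(100s)$. So with probability at least $0.99$, each $V_i$ has at most $|O_i|$ unlucky vertices. It remains to show that, under the conclusions of Claim~\ref{cl:reserve}, every lucky $v$ has $|I_D|\ge2\nu m$.

Fix $j$ again. If $b_z>0$, then $z\in W_h$ for some $h$ with $ih\in E(R^*)$. By super-regularity, $F_h=N_G(v)\cap V_h$ has size at least $\delta|V_h|$. Call such a $z$ \emph{exceptional} if $|C_z\cap F_h|<\sigma|F_h|$. By~\ref{E2}, the sum of $b_z$ over exceptional $z$ is at most $g\eta m/\theta\le\nu m$.

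If $z$ is not exceptional, then $C_z\cap F_h=\Gamma_h(\psi(P_z^+)\cup\{v\})$ is a test set of size at least $\sigma\delta|V_h|$. Since $z\in Z$, it is treated by Rule~2. So~\ref{E3} gives $p_z\ge\lambda\sigma\delta/4=\rho$.

Let $e$ be the number of $y\in I_{j-1}$ of degree less than $j$. Then $|I_{j-1}|=e+\sum_zb_z$, and $|I_j|$ equals $e$ plus the left side of~\eqref{eq:lucky}. Hence
\[
|I_j|\ge e+\frac\rho2\Big(\sum_zb_z-\nu m\Big)-\nu m\ge\frac\rho2|I_{j-1}|-2\nu m.
\]
As $2\nu=(\rho/4)^D\mu$, induction gives $|I_j|\ge(\rho/4)^j\mu m$ for all $j\le D$. In particular $|I_D|\ge2\nu m$.
\end{proof}

\paragraph{Completing the embedding.}
Fix an outcome as in Claim~\ref{cl:fit}. Since Rule~3 is not used, $\psi$ embeds all vertices of $H$ that were not postponed. Let $Y_i^*$ be the set of postponed vertices in $W_i$, and let $V_i^*$ be the set of free vertices in $V_i$. These sets have the same size, and $|Y_i\setminus Y_i^*|\le\eta m$ by~\ref{E2} with $F=V_i$. As $Y$ is independent, it suffices to find, for each $i$, a perfect matching between $Y_i^*$ and $V_i^*$ in which each vertex of $V_i^*$ fits its partner.

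Suppose there is none. By Hall's theorem there are non-empty sets $A\subseteq Y_i^*$ and $F\subseteq V_i^*$ such that no vertex of $F$ fits a vertex of $A$, and
\[
|A|>|V_i^*\setminus F|,\qquad\text{equivalently}\qquad|F|>|Y_i^*\setminus A|.
\]
Clearly $A\cap O_i=\emptyset$. So any $y\in A$ has $|C_y|\ge\sigma|V_i|$, and by~\ref{E3} at least $\lambda\sigma m/4$ vertices of $V_i^*$ fit $y$. These lie outside $F$, so $|A|>\lambda\sigma m/4>\eta m$.

Also $|F|>|Y_i^*\setminus A|\ge|O_i|$. By~\ref{E4}, some $v\in F$ fits at least $2\nu m-\eta m\ge\nu m$ vertices of $Y_i^*$. These lie outside $A$, so $|F|>\nu m\ge\eta|V_i|$. But $C_y\cap F=\emptyset$ for all $y\in A$, so~\ref{E2} gives $|A|\le\eta m$. This contradiction proves Theorem~\ref{thm:blowup}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We obtain compatible partitions from Lemmas~\ref{lem:G} and~\ref{lem:H}, as in~\cite{BTW}, and share the uncovered vertices equally among the clusters.

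\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove~(b). Indeed, (b) remains true when $c$ is decreased, and (b) with $\Delta=cn/(2\log n)$ gives (a) with $c/2$ in place of $c$. We may assume $r\ge2$.

Let $\delta,\eps_0$ be given by Lemma~\ref{lem:G}. Put $g=3r+r\lceil1/\gamma\rceil$ and $\kappa=2$. Let $\eps\le\min\{\eps_0,1/10\}$ be small enough for Theorem~\ref{thm:blowup}, and obtain $k_0,\xi_0$ from Lemma~\ref{lem:G}. Put $\xi=\min\{\xi_0/3,1/(30rk_0)\}$. Let $\beta',c'$ be constants for which Theorem~\ref{thm:blowup} holds for all $s\le rk_0$. Set $c=c'/2$, and choose $\beta\le\min\{\beta',\xi^2/(1200r)\}$ with $e^{-c/(2\beta)}\le\xi$. Let $n$ be large.

Let $G$, $H$ and $\Delta$ be as in~(b). Since $\Delta(H)\le2\beta n$, we may assume $\Delta\le2\beta n$. Then $u=\lfloor ne^{-cn/\Delta}\rfloor$ is at most $\xi n$. By adding isolated vertices we may assume $|H|=n-u$.

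Lemma~\ref{lem:G} provides $k$, $\widetilde R$ and $(m_{i,j})$. By the minimum degree of $\widetilde R$, for each $i$ the vertices $(i,1),\dots,(i,r)$ have at least $\gamma kr^2/2\ge\gamma k$ common neighbours. For $i=1,\dots,k$ in turn, select one of them that has so far been selected least often. No vertex is selected more than $\lceil1/\gamma\rceil$ times. Let $R\subseteq\widetilde R$ consist of $B_k^r$ and, for each $i$, the edges from $(i,1),\dots,(i,r)$ to the selected vertex. Then $\Delta(R)\le g$.

We have $m_{i,j}\ge0.9n/(kr)\ge12\beta n$. Apply Lemma~\ref{lem:H} to $R$ and to $H$ together with $u$ further isolated vertices, and then discard those vertices. This gives a homomorphism $f\colon H\to R$ with classes $W_{i,j}$ of size $m_{i,j}\pm2\xi n$. At most $\xi n$ vertices of each class lie on edges not mapped to $K_k^r$.

Write $u$ as a sum of $kr$ integers $u_{i,j}\ge\lfloor u/(kr)\rfloor$, and put $n_{i,j}=|W_{i,j}|+u_{i,j}$. These numbers sum to $n$, and $n_{i,j}=m_{i,j}\pm3\xi n$. Hence
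\[
0.8\frac n{kr}\le n_{i,j}\le1.2\frac n{kr},
\]
and Lemma~\ref{lem:G} gives a partition of $V(G)$ with $|V_{i,j}|=n_{i,j}$ that is $(\eps,\delta)$-regular on $R$ and $(\eps,\delta)$-super-regular on $R^*=K_k^r$.

Conditions~\ref{B1}--\ref{B3} now hold, and~\ref{B5} holds because $\xi n\le n_{i,j}/4$. Finally, $e^{-cn/\Delta}\le\xi$ and $c'=2c$ give
\[
u_{i,j}\ge\Big\lfloor\frac n{kr}e^{-cn/\Delta}\Big\rfloor\ge\big\lfloor n_{i,j}e^{-c'n/\Delta}\big\rfloor,
\]
which is~\ref{B4}. Theorem~\ref{thm:blowup} embeds $H$ into $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ramsey}}\label{sec:ramsey}

We follow the scheme of Allen, Brightwell and Skokan~\cite{ABS}, with Theorem~\ref{thm:blowup} as the embedding tool. Let $C_m^r$ be the $r$th power of the cycle of length $m$. We quote two lemmas from~\cite[Section~6]{BTW}; the second is extracted there from~\cite{ABS}.

\begin{lem}\label{lem:cycle}
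Given $\xi>0$ and $r,m_0\in\N$, there is $\beta>0$ such that the following holds for large $n$ and $2r\le m\le m_0$. Every $r$-colourable $n$-vertex graph with bandwidth at most $\beta n$ has a homomorphism to $C_m^r$ whose classes have size at most $(1+\xi)n/m$.
\end{lem}

\begin{lem}\label{lem:mono}
Given $\eps>0$, $r\ge2$ and $\widetilde m$, there is $k_0$ such that the following holds for large $N$. For every two-colouring of the edges of $K_N$ there is a partition of the vertices into $k$ sets with sizes differing by at most one, where $(2r+3)\widetilde m\le k\le k_0$, with this property. If $m$ is the largest multiple of $r+1$ with $(2r+3)m\le k$, then some $m$ of the sets are $(\eps,\frac12)$-regular on $C_m^r$ in one of the colours.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Since $r=\chi(H)\le d+1$, we may fix $r$, and we may assume $r\ge2$. Put $\xi=1/(50r)$ and $\widetilde m=100r^2$. Choose $\eps\le\xi/(4r)$ so that $2\eps$ is small enough for Theorem~\ref{thm:blowup} with $g=2r$, $\kappa=2$ and $\delta=1/4$. Obtain $k_0$ from Lemma~\ref{lem:mono}. Take $c$ and $\beta$ suitable for Theorem~\ref{thm:blowup} for all $s\le k_0$, with $\beta$ also suitable for Lemma~\ref{lem:cycle} with $m_0=k_0$, and with $e^{-c/(2\beta)}\le\xi$.

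Apply Lemma~\ref{lem:mono} to a colouring of $K_{(2r+4)n}$. Then $m\ge\widetilde m-r$, and so $k<(2r+3)(m+r+1)\le(2r+3.5)m$. For large $n$, each of the $m$ sets therefore has size at least
\[
\frac{(2r+4)n}{(2r+3.5)m}-1\ge(1+4\xi)\frac nm.
\]
From each set delete the vertices that are adjacent, in the given colour, to less than a $(\frac12-\eps)$-fraction of some neighbouring set. This removes at most a $2r\eps$-fraction of each set. The remaining sets $V_1,\dots,V_m$ are $(2\eps,\frac14)$-super-regular on $C_m^r$ and have size at least $(1+3\xi)n/m$. In particular, they contain at least $n$ vertices in total.

Lemma~\ref{lem:cycle} gives a homomorphism $H\to C_m^r$ with classes $W_i$ of size at most $(1+\xi)n/m\le(1-\xi)|V_i|$. Theorem~\ref{thm:blowup}, with $R=R^*=C_m^r$ and $\Delta=2\beta n$, now yields a monochromatic copy of $H$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

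\paragraph{Optimality of Theorem~\ref{thm:main}.}
The random example that Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} used for trees shows that both parts of the theorem are sharp up to the constant $c$.

\begin{prop}\label{prop:opt}
For every $0<\eta\le1$ there is $C$ such that the following holds for large $n$ and every integer $\Delta$ with $Cn/\log n\le\Delta\le n$. There are an $n$-vertex graph $G$ with $\delta(G)\ge(1-\eta)n$ and a forest $H$ of stars on $n-\lfloor ne^{-Cn/\Delta}\rfloor$ vertices, with maximum degree and bandwidth at most $\Delta$, such that $G$ does not contain $H$.
\end{prop}

\begin{proof}
Let $p=\eta/2$, $C=4\log(1/p)+2$ and $h=\lceil n/\Delta\rceil\le2n/\Delta$. Then $h\le\log n$, $p^h\ge n^{-1/2}$ and $p^h/4>e^{-Cn/\Delta}$. Let $G$ be the random graph in which each edge is absent independently with probability $p$. By Chernoff's inequality and a union bound, with high probability $\delta(G)\ge(1-\eta)n$, and for every $h$-set $S$ at least $np^h/4$ vertices outside $S$ have no neighbour in $S$. So any $h$ stars in $G$ leave more than $ne^{-Cn/\Delta}$ vertices uncovered. Let $H$ be a forest of the required order consisting of at most $h$ stars, each with at most $\Delta$ vertices.
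\end{proof}

Adding isolated vertices to $H$ gives a spanning example with maximum degree $O(n/\log n)$.

\paragraph{Blow-up Lemmas.}
For graphs of bounded degree, the partition into single vertices is a block partition. So Theorem~\ref{thm:blowup} contains the Blow-up Lemma of~\cite{KSS97} without image restrictions. The block partition cannot simply be omitted from~\ref{B3}, because of the examples with maximum degree of order $\sqrt n$ in~\cite[Proposition~35]{BKTW}. We do not know whether it can be omitted for degenerate graphs of much smaller maximum degree.

\paragraph{Growing degeneracy.}
Our constants $\beta$ and $c$ come from the Regularity Lemma and depend very badly on $d$. It would be interesting to know whether $\beta,c\ge2^{-O(d)}$ is possible for fixed $r$ and $\gamma$, with $d$ allowed to grow with $n$. For spanning blow-ups of powers of cycles with nearly equal parts, Wang and Wei~\cite{WW} have recently reached degeneracy of order $\log n$.

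\end{document}
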